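\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newenvironment{announce}[2]{\par\medskip\noindent\textbf{#1~\ref{#2}.}\ \itshape}{\par\medskip}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\oD}{\mathsf{D}}
\newcommand{\oB}{\mathsf{B}}
\newcommand{\oP}{\mathsf{P}}
\newcommand{\oR}{\mathsf{R}}
\newcommand{\oM}{\mathsf{M}}
\newcommand{\oL}{\mathsf{L}}

\title{Entropy of singular values in finite free probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
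We prove that the rectangular finite free convolution has an exact Hoeffding decomposition: a natural covariance kernel of an $N$-fold convolution splits into explicit sums of squares, one for each subset of the summands. This holds in every degree and for every admissible real value of the second dimension. We deduce the Stam and entropy power inequalities for singular values in their general subset-sum form, with Laguerre polynomials as the extremal case. In particular, entropy increases at each step of the rectangular finite free central limit theorem. Letting the degree grow, we obtain the entropy power inequalities and the monotonicity of entropy for the rectangular free convolution of Benaych-Georges.
\end{abstract}

\section{Introduction}

Finite free probability, initiated by Marcus, Spielman and Srivastava \cite{MSS,M}, studies expected characteristic polynomials of randomly rotated matrices. Gribinski \cite{G} carried the theory over to singular values of rectangular matrices. He found a linearizing transform, showed that it converges to the rectangular free $R$-transform, and proved a central limit theorem with Laguerre polynomials in place of Gaussians. In classical and in free probability, the central limit theorem is driven by entropy, which increases with each new summand \cite{ABBN,Sh}. The purpose of this paper is to prove the same for singular values, both for polynomials and in the free limit, and to exhibit the algebraic identity responsible for it.

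\subsection{Rectangular convolution and entropy}

Fix an integer $d\ge1$ and a real number $m>d-1$, and put $\alpha=m-d>-1$. Let $\PP$ be the set of monic polynomials of degree $d$ whose roots are real and nonnegative. We write $p\in\PP$ as
\[
p(x)=\prod_{i=1}^d(x-a_i^2),\qquad a_1\ge\dots\ge a_d\ge0,
\]
and call the $a_i$ its \emph{singular values}. We say that $p$ is \emph{regular} if they are distinct and positive. As in \cite{G}, $\Sym p(\xi)=p(\xi^2)$ denotes the symmetrization of $p$.

\begin{defn}[Rectangular convolution \cite{GM,G}]
Let $L=x\partial_x^2+(\alpha+1)\partial_x$, so that $Lx^j=j(j+\alpha)x^{j-1}$. A monic polynomial $p$ of degree $d$ can be written uniquely as $\hat p(L)x^d$ with $\deg\hat p\le d$ and $\hat p(0)=1$. Set
\[
p\boxplus q:=\hat p(L)\hat q(L)x^d=\hat p(L)q .
\]
\end{defn}

This is the operation $\boxplus_{d,\lambda}$ of \cite{G}, with $\lambda=d/m$. If $m$ is an integer and $X,Y$ are $m\times d$ matrices, it sends the characteristic polynomials of $X^TX$ and $Y^TY$ to the expected characteristic polynomial of $(X+QYR)^T(X+QYR)$, where $Q,R$ are independent Haar orthogonal matrices. The inclusion $\PP\boxplus\PP\subseteq\PP$ is due to Gribinski and Marcus \cite{GM} for integer $m$. For real $m$ it was conjectured by Gribinski and recently proved in \cite{RR}.

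\begin{defn}[Heat flow; see \cite{G,CM}]
For $t\ge0$ let $H_t=e^{-tL/(dm)}$. We call the polynomials $H_tx^d$ with $t>0$ \emph{Laguerre polynomials}.
\end{defn}

Indeed $H_tx^d$ is a multiple of $L_d^{(\alpha)}(dmx/t)$. It is regular, its roots sum to $t$, and $H_tp=p\boxplus H_tx^d$.

\begin{defn}[Entropy and Fisher information]
For regular $p$, define
\[
\chi(p):=\frac1{dm}\Big(\sum_{i<j}\log(a_i^2-a_j^2)+(\alpha+1)\sum_i\log a_i\Big),\qquad
\Phi(p):=|\nabla\chi|^2,\qquad \NN(p):=e^{2\chi(p)},
\]
where the gradient is taken in $a=(a_1,\dots,a_d)$. If $p$ is not regular, put $\chi=-\infty$, $\Phi=+\infty$ and $\NN=0$.
\end{defn}

The normalization is such that multiplying $a$ by $s>0$ adds $\log s$ to $\chi$. The limiting objects are the following. For $0<\lambda<1$, Benaych-Georges \cite{BG} defined a convolution $\boxplus_\lambda$ of symmetric probability measures, which describes the singular values of sums of large independent bi-invariant matrices of aspect ratio $\lambda$. Up to normalization, his rectangular free entropy \cite{BG2} is
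\[
\chi_\lambda(\mu):=\lambda\iint\log|s-t|\,d\mu(s)\,d\mu(t)+(1-\lambda)\int\log|s|\,d\mu(s).
\]

We now recall what is known in other settings. For independent random variables, the inequalities of Shannon and Stam \cite{St} were extended to sums over subsets in \cite{ABBN,MB,MG}. That extension is what gives monotonicity in the central limit theorem, and it rests on the Hoeffding decomposition of a function of independent variables. For free self-adjoint variables, the entropy power inequality is due to Szarek and Voiculescu \cite{SV} and monotonicity to Shlyakhtenko \cite{Sh}.

The closest earlier work is that of Garza-Vargas, Srivastava and Stier \cite{GVSS}. They proved the Stam and entropy power inequalities for the finite free convolution of two polynomials in the eigenvalue setting, settling conjectures of Shlyakhtenko and of Gribinski \cite{G2}. The equality cases were found in \cite{GVSS} and \cite{HH}. Their proof uses convexity of the roots of a hyperbolic polynomial to show that a Jacobian is a contraction. We know of no earlier inequality of this kind for $\boxplus$, or for $\boxplus_\lambda$ with $\lambda<1$.

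\subsection{New results and organization of the paper}

Throughout, $p_1,\dots,p_N$ belong to $\PP$. For $A\subseteq[N]=\{1,\dots,N\}$, let $p_A$ be the convolution of the $p_i$ with $i\in A$, so that $p_\emptyset=x^d$. A \emph{packing} is a family of weights $w_A\ge0$, indexed by the nonempty subsets of $[N]$, with $\sum_{A\ni i}w_A\le1$ for every $i$.

\subsubsection{A Hoeffding decomposition for polynomials}

A \emph{kernel} is a real polynomial in two variables. We write $(u\otimes v)(x,y)=u(x)v(y)$, and $K\succeq0$ if $K$ is a sum of kernels $u\otimes u$. For $p\in\PP$ and $A\subseteq[N]$, define
\[
K_p:=\sum_{i=1}^d\frac{\partial p}{\partial a_i}\otimes\frac{\partial p}{\partial a_i},\qquad
T_A:=\prod_{i\notin A}\hat p_i(L),\qquad V_A:=(T_A\otimes T_A)K_{p_A}.
\]
Since $T_Ap_A=p_{[N]}$, the kernel $V_A$ is the first-order covariance of $p_{[N]}$ when the singular values of $p_A$ receive independent noise of equal variance. Our main theorem says that $V_A$ behaves like the variance of a conditional expectation given independent variables.

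\begin{announce}{Theorem}{thm:hoeffding}
There are kernels $W_E\succeq0$, indexed by the nonempty subsets $E\subseteq[N]$, such that $V_A=\sum_{\emptyset\ne E\subseteq A}W_E$ for every $A\subseteq[N]$.
\end{announce}

No probability space is available here, and the $W_E$ are constructed by hand. Section~\ref{sec:calculus} introduces three operators on kernels and a commutation rule between them. Section~\ref{sec:positivity} shows that all three preserve a cone of sums of squares. Section~\ref{sec:decomposition} writes $W_E$ as a sum of words in these operators. Hyperbolic polynomials are not used.

\subsubsection{Inequalities for Fisher information and entropy}

In Sections~\ref{sec:fisher} and~\ref{sec:entropy} we deduce the following.

\begin{announce}{Theorem}{thm:stam}
For every packing, $\displaystyle\frac1{\Phi(p_{[N]})}\ge\sum_A\frac{w_A}{\Phi(p_A)}$.
\end{announce}

\begin{announce}{Theorem}{thm:epi}
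For every packing, $\displaystyle\NN(p_{[N]})\ge\sum_Aw_A\,\NN(p_A)$.
\end{announce}

Both theorems come with a statement about equality. For two regular summands, $\NN(p\boxplus q)\ge\NN(p)+\NN(q)$, with equality exactly when $p$ and $q$ are Laguerre polynomials, and likewise for $1/\Phi$. These inequalities have the form one would expect, and the passage from the first to the second follows the classical heat flow argument. The new ingredient is Theorem~\ref{thm:hoeffding}.

\subsubsection{A monotone central limit theorem}

Let $S_N(p)$ be the $N$-fold convolution of $p$ with itself, with singular values divided by $\sqrt N$.

\begin{announce}{Corollary}{cor:clt}
For every $p\in\PP$, the sequence $\chi(S_N(p))$ is nondecreasing and $\Phi(S_N(p))$ is nonincreasing. If $p$ is regular and is not a Laguerre polynomial, both are strictly monotone.
\end{announce}

\subsubsection{Consequences for rectangular free probability}

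Section~\ref{sec:free} passes to the limit. Write $\mu_A$ for the $\boxplus_\lambda$-convolution of the $\mu_i$ with $i\in A$.

\begin{announce}{Theorem}{thm:free}
Let $0<\lambda<1$ and let $\mu_1,\dots,\mu_N$ be symmetric, compactly supported probability measures. For every packing, $e^{2\chi_\lambda(\mu_{[N]})}\ge\sum_Aw_A\,e^{2\chi_\lambda(\mu_A)}$. In particular, $\chi_\lambda$ is nondecreasing along the rectangular free central limit theorem.
\end{announce}

We do not treat unbounded supports, and we do not determine the equality cases in the limit.

\section{An operator calculus for even and odd polynomials}\label{sec:calculus}

\subsection{A square root of $L$}

It is convenient to work in the variable $\xi=\sqrt x$ and to allow odd polynomials as well as even ones.

\begin{defn}[Rank one Dunkl operator \cite{D}]
Put $[k]=k$ for even $k$ and $[k]=k+2\alpha+1$ for odd $k$. Define $\oD$ on $\mathbb R[\xi]$ by $\oD\xi^k=[k]\xi^{k-1}$.
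\end{defn}

Thus $\oD g=g'$ if $g$ is even, and $\oD g=g'+(2\alpha+1)g/\xi$ if $g$ is odd. Since $\alpha>-1$, we have $[k]>0$ for all $k\ge1$.

\begin{lemma}\label{lem:dunkl}
We have $\oD^2\Sym p=4\,\Sym(Lp)$. For every even polynomial $G$ and every $u\in\mathbb R[\xi]$,
\[
G(\oD)(\xi u)=\xi\,G(\oD)u+G'(\oD)u .
\]
\end{lemma}

\begin{proof}
The first claim follows from $[2j][2j-1]=4j(j+\alpha)$. Since $[k+1]-[k-1]=2$ for $k\ge1$, a check on monomials gives $\oD^2\xi-\xi\oD^2=2\oD$. By induction $\oD^{2j}\xi=\xi\oD^{2j}+2j\oD^{2j-1}$, which is the second claim.
\end{proof}

\subsection{Three operators on symmetric kernels}

Kernels are now polynomials in $(\xi,\eta)$. Let $\Delta$ denote multiplication by $\eta-\xi$. Every antisymmetric kernel is $\Delta$ times a unique symmetric one, so the following operators map symmetric kernels to symmetric kernels.

\begin{defn}
For an even polynomial $G$, set
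\begin{align*}
\oB&:=\Delta^{-1}\big(\oD\otimes1-1\otimes\oD\big),\\
\oP_G&:=G(\oD)\otimes G(\oD),\\
\oR_G&:=\Delta^{-1}\big(G(\oD)\otimes G'(\oD)-G'(\oD)\otimes G(\oD)\big).
\end{align*}
\end{defn}

The kernel $\oB(g\otimes g)$ is the B\'ezoutian of $g$ and $\oD g$. The operator $\oP_G$ performs a convolution in each variable, and $\oR_G$ measures its failure to commute with $\oB$.

\begin{lemma}[Commutation rule]\label{lem:comm}
Let $G,H$ be even polynomials, and let $\mathsf X$ be either $\oB$ or $\oR_H$. On symmetric kernels,
\begin{equation}\label{eq:comm}
\mathsf X\,\oP_G=\oP_G\,\mathsf X+\oR_G\,\mathsf X .
\end{equation}
\end{lemma}

\begin{proof}
Applying Lemma~\ref{lem:dunkl} in each variable gives $\oP_G\Delta=\Delta(\oP_G+\oR_G)$ on symmetric kernels. The operator $\Delta\mathsf X$ is a polynomial in $\oD\otimes1$ and $1\otimes\oD$, so it commutes with $\oP_G$. Hence
\[
\Delta\mathsf X\oP_G=\oP_G\Delta\mathsf X=\Delta(\oP_G+\oR_G)\mathsf X ,
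\]
and we cancel $\Delta$.
\end{proof}

\section{A cone of sums of squares}\label{sec:positivity}

\begin{defn}
Let $\ZZ_n$ be the set of monic real-rooted polynomials $g$ of degree $n$ with $g(-\xi)=(-1)^ng(\xi)$. Let $\CC_n$ be the set of finite nonnegative combinations of kernels $u\otimes u$ with $u\in\ZZ_k$ and $0\le k\le n$. For $n<0$ put $\CC_n=\{0\}$. An even polynomial $G$ with $G(0)=1$ is \emph{$n$-admissible} if $G(\oD)\xi^n\in\ZZ_n$.
\end{defn}

Because $[k]>0$ for $k\ge1$, every element of $\ZZ_n$ equals $G(\oD)\xi^n$ for some $n$-admissible $G$. We write $\Omega_n=\xi^n\otimes\xi^n$.

\subsection{Two explicit formulas}

Let $g\in\ZZ_n$ with $n\ge1$, and let $r$ range over its distinct nonnegative roots. For $r>0$, let $\omega_r$ be twice the multiplicity of $r$. If $0$ is a root, let $\omega_0$ be its multiplicity, increased by $2\alpha+1$ when $n$ is odd. All the $\omega_r$ are positive, and their sum is $[n]$. Put
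\[
h_r:=\frac{\xi g}{\xi^2-r^2}\in\ZZ_{n-1}\quad(r\ge0),\qquad\qquad
g_r:=\frac{g}{\xi^2-r^2}\in\ZZ_{n-2}\quad(r>0).
\]
Logarithmic differentiation gives
\begin{equation}\label{eq:Dg}
\oD g=\sum_r\omega_rh_r .
\end{equation}
So $\oD g/g$ is a positive combination of the functions $1/(\xi\mp r)$, and it has no zero in the upper half-plane. Therefore $\oD g/[n]\in\ZZ_{n-1}$. It follows that an $n$-admissible polynomial is $k$-admissible for every $k\le n$.

\begin{lemma}\label{lem:formulas}
With this notation, and with $g=G(\oD)\xi^n$,
\begin{align}
\oB(g\otimes g)&=\sum_r\omega_r\,h_r\otimes h_r+\sum_{r>0}\omega_rr^2\,g_r\otimes g_r,\label{eq:B}\\
[n]^2\,\oR_G\Omega_{n-1}&=\sum_{r<s}\omega_r\omega_s\,(h_r-h_s)\otimes(h_r-h_s)+[n]\sum_{r>0}\omega_rr^2\,g_r\otimes g_r.\label{eq:R}
\end{align}
In particular $\oB\,\CC_n\subseteq\CC_{n-1}$ and $\oR_G\Omega_{n-1}\in\CC_{n-2}$.
\end{lemma}

\begin{proof}
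Formula \eqref{eq:B} follows from \eqref{eq:Dg} and
\[
\frac{\xi}{\xi^2-r^2}-\frac{\eta}{\eta^2-r^2}=\frac{(\eta-\xi)(\xi\eta+r^2)}{(\xi^2-r^2)(\eta^2-r^2)} .
\]
A special case is $\oB\Omega_n=[n]\Omega_{n-1}$. Now apply \eqref{eq:comm}, with $\mathsf X=\oB$, to $\Omega_n$. Since $G(\oD)\xi^{n-1}=\oD g/[n]$, we get
\[
[n]^2\,\oR_G\Omega_{n-1}=[n]\,\oB(g\otimes g)-\oD g\otimes\oD g .
\]
Inserting \eqref{eq:Dg} and \eqref{eq:B} and using Lagrange's identity gives \eqref{eq:R}. Finally,
\[
h_r-h_s=(r^2-s^2)\,\frac{\xi g}{(\xi^2-r^2)(\xi^2-s^2)}
\]
is a multiple of an element of $\ZZ_{n-3}$.
\end{proof}

\subsection{Invariance of the cone}

Real-rootedness and positivity are proved together. The test for real roots in the second step is Hermite's classical B\'ezoutian criterion. The recursion is in the spirit of the Christoffel--Darboux identities of Heilmann and Lieb \cite{HL}.

\begin{thm}\label{thm:cone}
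Let $n\ge0$ and let $G$ be $n$-admissible.
\begin{enumerate}
\item[$(a_n)$] $G(\oD)\ZZ_k\subseteq\ZZ_k$ for all $k\le n$. Hence $\oP_G\,\CC_k\subseteq\CC_k$ for all $k\le n$.
\item[$(b_n)$] $\oR_G\,\CC_k\subseteq\CC_{k-1}$ for all $k\le n-1$.
\end{enumerate}
\end{thm}

\begin{proof}
Both statements are trivial for $n=0$. Let $n\ge1$, and assume $(a_{n-1})$ and $(b_{n-1})$ for all $(n-1)$-admissible polynomials. Since $G$ is one of these, only the top degree remains to be treated in each statement.

\emph{Proof of $(b_n)$.} Let $v\in\ZZ_{n-1}$, and write $v=H(\oD)\xi^{n-1}$ with $H$ an $(n-1)$-admissible polynomial. The commutation rule exchanges the roles of $G$ and $H$:
\begin{equation}\label{eq:swap}
\oR_G(v\otimes v)=\oR_G\oP_H\Omega_{n-1}=(\oP_H+\oR_H)\,\oR_G\Omega_{n-1}.
\end{equation}
By Lemma~\ref{lem:formulas}, $\oR_G\Omega_{n-1}\in\CC_{n-2}$. By $(a_{n-1})$ and $(b_{n-1})$, both $\oP_H$ and $\oR_H$ map $\CC_{n-2}$ into itself. So $\oR_G(v\otimes v)\in\CC_{n-2}$.

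\emph{Proof of $(a_n)$.} Let $u\in\ZZ_n$ and $f=G(\oD)u$. Then $f$ is real, monic, and has the parity of $n$. By \eqref{eq:comm},
\[
\oB(f\otimes f)=(\oP_G+\oR_G)\,\oB(u\otimes u).
\]
This kernel lies in $\CC_{n-1}$, by Lemma~\ref{lem:formulas}, $(a_{n-1})$ and $(b_n)$. It is nonzero, because $\oP_G\oB(u\otimes u)\ne0$ and both summands are sums of squares.

Let $z$ be a nonreal number. A nonzero element of $\CC_{n-1}$ takes at $(z,\bar z)$ the value $\sum_jc_j|u_j(z)|^2$, with $c_j>0$ and $u_j$ real-rooted, and this is strictly positive. If $f(z)$ were zero, then $f(\bar z)$ would be zero too, and $\oB(f\otimes f)$ would vanish at $(z,\bar z)$. Hence $f$ is real-rooted.
\end{proof}

\begin{rmk}
For $n=2d$, statement $(a_n)$ is the inclusion $\PP\boxplus\PP\subseteq\PP$ of \cite{GM,RR}. We obtain it along the way and do not claim it as new. What we need from here on is $(b_n)$.
\end{rmk}

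\section{Decomposing the kernel of a sum}\label{sec:decomposition}

Let $G_i(t)=\hat p_i(t^2/4)$. By Lemma~\ref{lem:dunkl}, $G_i(\oD)$ acts on even polynomials as $\hat p_i(L)$. Thus $G_i(\oD)\xi^{2d}=\Sym p_i$, and $G_i$ is $2d$-admissible. Abbreviate $\oP_i=\oP_{G_i}$, $\oR_i=\oR_{G_i}$ and $\oP_A=\prod_{i\in A}\oP_i$. The $\oP_i$ commute with one another.

For a kernel $K(\xi,\eta)$, let $K^{\rm ev}$ be its component that is even in each variable, read as a kernel in $x=\xi^2$ and $y=\eta^2$. If $K\in\CC_n$, then $K^{\rm ev}\succeq0$. In \eqref{eq:B} with $g=\Sym p$, the $h_r$ are odd and the $g_r$ are even. Since $\partial p/\partial a_i=-2a_i\,p/(x-a_i^2)$, this gives
\begin{equation}\label{eq:K}
K_p=2\,\big(\oB(\Sym p\otimes\Sym p)\big)^{\rm ev}.
\end{equation}

\begin{defn}
For $E\subseteq[N]$ with $|E|=k$, put
\[
\oM_E:=\sum_{(i_1,\dots,i_k)}\oR_{i_1}\cdots\oR_{i_k}\,\oB,\qquad\qquad
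W_E:=2\,\big(\oP_{[N]\setminus E}\,\oM_E\,\Omega_{2d}\big)^{\rm ev},
\]
where the sum runs over the $k!$ orderings of $E$. In particular $\oM_\emptyset=\oB$.
\end{defn}

\begin{thm}[Hoeffding decomposition]\label{thm:hoeffding}
We have $W_E\succeq0$ for every $E$, and
\[
V_A=\sum_{\emptyset\ne E\subseteq A}W_E\qquad\text{for every }A\subseteq[N].
\]
\end{thm}

\begin{proof}
We have $\oB\Omega_{2d}=2d\,\Omega_{2d-1}\in\CC_{2d-1}$, and by Theorem~\ref{thm:cone} all the $\oR_i$ and $\oP_i$ preserve $\CC_{2d-1}$. Hence $W_E\succeq0$. Also $W_\emptyset=0$, because $\oP_{[N]}\Omega_{2d-1}$ is odd in each variable.

Let $j\notin E$. In a word $\oR_{i_1}\cdots\oR_{i_k}\oB\,\oP_j$, move $\oP_j$ to the left by means of \eqref{eq:comm}. Each time it passes a letter, it produces one extra word, in which $\oP_j$ has disappeared and $\oR_j$ stands immediately to the left of that letter. As the ordering of $E$ varies, every ordering of $E\cup\{j\}$ arises exactly once. Therefore
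\[
\oM_E\,\oP_j=\oP_j\,\oM_E+\oM_{E\cup\{j\}} .
\]
By induction on $|A|$, we obtain $\oB\,\oP_A=\sum_{E\subseteq A}\oP_{A\setminus E}\,\oM_E$. Apply this to $\Omega_{2d}$, then apply $\oP_{[N]\setminus A}$, and take twice the even component. Since $\oP_A\Omega_{2d}=\Sym p_A\otimes\Sym p_A$, the left side becomes $V_A$ by \eqref{eq:K}. The right side becomes $\sum_{E\subseteq A}W_E$.
\end{proof}

\begin{cor}\label{cor:packing}
For every packing,
\[
K_{p_{[N]}}-\sum_Aw_AV_A=\sum_{E\ne\emptyset}\Big(1-\sum_{A\supseteq E}w_A\Big)W_E\succeq0 .
\]
\end{cor}

\begin{proof}
We have $V_{[N]}=K_{p_{[N]}}$. If $i\in E$, then $\sum_{A\supseteq E}w_A\le\sum_{A\ni i}w_A\le1$.
\end{proof}

The equality cases will come from the terms with $|E|=2$. For a linear functional $\varphi$ on polynomials of degree less than $d$, write $K[\varphi]=(\varphi\otimes\varphi)K$.

\begin{lemma}\label{lem:strict}
Suppose that $i\ne j$ and that $p_i,p_j$ are regular. If $W_{\{i,j\}}[\varphi]=0$, then $\varphi$ vanishes on all polynomials of degree at most $d-2$.
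\end{lemma}

\begin{proof}
We may assume $d\ge2$. By \eqref{eq:R}, $\oR_j\Omega_{2d-1}$ contains a square $v\otimes v$ with $v\in\ZZ_{2d-2}$ and a positive coefficient. Write $v=H(\oD)\xi^{2d-2}$. As in \eqref{eq:swap},
\[
\oR_i(v\otimes v)=(\oP_H+\oR_H)\,\oR_i\Omega_{2d-2}.
\]
Now use \eqref{eq:R} for $g=G_i(\oD)\xi^{2d-1}=\xi\,p_i'(\xi^2)/d$. It shows that $\oR_i\Omega_{2d-2}$ contains, with positive coefficients, the squares of the even polynomials
\[
h_r-h_0=\frac{r^2}{d}\cdot\frac{p_i'(\xi^2)}{\xi^2-r^2},
\]
where $r^2$ runs over the $d-1$ distinct positive roots of $p_i'$. As polynomials in $x=\xi^2$, these span the space of degree at most $d-2$.

All other terms in $W_{\{i,j\}}$ are sums of squares. So $\varphi$ kills the images of these polynomials under $H(\oD)\prod_{l\ne i,j}G_l(\oD)$. On even polynomials this operator is a polynomial in $L$ with constant term $1$. It therefore maps the space of degree at most $d-2$ onto itself.
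\end{proof}

\section{Fisher information}\label{sec:fisher}

Put $\oL=2L/(dm)$ and $e_i=2a_i\,p/(x-a_i^2)$, so that $K_p=\sum_ie_i\otimes e_i$. If $p$ is regular, the $e_i$ form a basis of the polynomials of degree less than $d$.

\begin{lemma}\label{lem:fisher}
Let $p\in\PP$.
\begin{enumerate}
\item If $p$ is regular, then $\oL p=\sum_i(\partial_i\chi)\,e_i$.
\item $1/\Phi(p)$ is the largest $s\ge0$ such that $s\,\oL p\otimes\oL p\preceq K_p$.
\item If $p$ is regular, then $1/\Phi(p)\le|a|^2$, with equality if and only if $p$ is a Laguerre polynomial.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) At the root $x_i=a_i^2$ we have
\[
\frac{Lp(x_i)}{p'(x_i)}=\sum_{j\ne i}\frac{2x_i}{x_i-x_j}+\alpha+1=dm\,a_i\,\partial_i\chi .
\]
The claim follows by Lagrange interpolation.

(2) For regular $p$ this follows from (1) and the Cauchy--Schwarz inequality. Otherwise it suffices to show that $Lp$ is not in the span of the $e_i$. At a positive root of multiplicity $k\ge2$, every $e_i$ vanishes to order at least $k-1$, while $Lp$ vanishes to order exactly $k-2$. If $0$ is a root of multiplicity $k\ge1$, every $e_i$ vanishes there to order at least $k$, while $Lp$ vanishes to order exactly $k-1$.

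(3) By homogeneity $a\cdot\nabla\chi=1$. So $|a|^2\Phi\ge1$, with equality if and only if $\nabla\chi=a/t$, where $t=|a|^2$. Since $\sum_ia_ie_i=2(xp'-dp)$, part (1) turns this condition into
\[
t\,Lp=dm\,(xp'-dp).
\]
This equation determines the coefficients of a monic $p$ recursively. The polynomial $H_tx^d$ solves it, since it is homogeneous of degree $d$ in $(x,t)$ and satisfies $\partial_tp=-Lp/(dm)$.
\end{proof}

\begin{thm}[Stam inequality for subset sums]\label{thm:stam}
For every packing,
\[
\frac1{\Phi(p_{[N]})}\ge\sum_A\frac{w_A}{\Phi(p_A)} .
\]
Suppose that all $p_i$ are regular and that $w_A>0$ for some $A\ne[N]$. Then equality implies that $p_A$ is a Laguerre polynomial for every $A$ with $w_A>0$.
\end{thm}

\begin{proof}
Let $F=p_{[N]}$ and $s_A=1/\Phi(p_A)$. By Lemma~\ref{lem:fisher}(2), $s_A\,\oL p_A\otimes\oL p_A\preceq K_{p_A}$. The operator $T_A$ commutes with $\oL$ and sends $p_A$ to $F$, so
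\begin{equation}\label{eq:sA}
s_A\,\oL F\otimes\oL F\preceq V_A .
\end{equation}
Summing with the weights $w_A$ and using Corollary~\ref{cor:packing}, we get
\begin{equation}\label{eq:chain}
\Big(\sum_Aw_As_A\Big)\oL F\otimes\oL F\preceq\sum_Aw_AV_A\preceq K_F .
\end{equation}
Lemma~\ref{lem:fisher}(2) now gives the inequality. In particular, a convolution is regular as soon as one of its summands is.

Assume the additional hypotheses, and assume equality. Let $e_k$ be the basis attached to $F$, and define $\varphi$ by $\varphi(e_k)=\partial_k\chi(F)$. Then $K_F[\varphi]=\varphi(\oL F)=\Phi(F)$, so the two ends of \eqref{eq:chain} agree at $\varphi$.

Choose $A_0\ne[N]$ with $w_{A_0}>0$, and choose $j\in A_0$ and $i\notin A_0$. The coefficient of $W_{\{i,j\}}$ in Corollary~\ref{cor:packing} is at least $w_{A_0}$. Hence $W_{\{i,j\}}[\varphi]=0$. By Lemma~\ref{lem:strict}, $\varphi$ is a nonzero multiple of the functional that extracts the coefficient of $x^{d-1}$. We rescale it to be equal to that functional.

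Let $w_A>0$, and let $a$ be the vector of singular values of $p_A$. Then \eqref{eq:sA} is an equality at $\varphi$. We have $\varphi(\oL F)=2$. Since $\varphi\circ T_A=\varphi$ on polynomials of degree less than $d$, we also have $V_A[\varphi]=4|a|^2$. Thus $s_A=|a|^2$, and Lemma~\ref{lem:fisher}(3) applies.
\end{proof}

\begin{rmk}
On Laguerre polynomials, both $1/\Phi$ and $\NN$ are proportional to the sum of the roots, which is additive under $\boxplus$. So Theorems~\ref{thm:stam} and~\ref{thm:epi} are equalities when all $p_i$ are Laguerre polynomials and $\sum_{A\ni i}w_A=1$ for every $i$.
\end{rmk}

\section{Entropy power and the central limit theorem}\label{sec:entropy}

We integrate Theorem~\ref{thm:stam} along the heat flow, following the classical scheme \cite{St,MB,MG}, which was adapted to polynomials in \cite{GVSS}.

\begin{lemma}\label{lem:heat}
For $p\in\PP$ and $t>0$, we have $\Phi(H_tp)\le1/t$ and $\frac{d}{dt}\chi(H_tp)=\frac12\Phi(H_tp)$. As $t\to\infty$,
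\[
\chi(H_tp)=\tfrac12\log t+\chi(H_1x^d)+o(1).
\]
\end{lemma}

\begin{proof}
Theorem~\ref{thm:stam} gives $\Phi(H_tp)\le\Phi(H_tx^d)=1/t$, so $H_tp$ is regular. Since $\partial_tH_tp=-\frac12\oL H_tp$, Lemma~\ref{lem:fisher}(1) shows that the singular values move with velocity $\frac12\nabla\chi$. This gives the derivative. Finally, $t^{-d}(H_tp)(tx)=H_1\big[t^{-d}p(tx)\big]$ tends to $H_1x^d$.
\end{proof}

\begin{lemma}\label{lem:pieces}
Let $(w_A)$ be a packing. If $0<t_A\le t$ for all $A$ with $w_A>0$, and $\sum_Aw_At_A\le t$, then
\[
\frac1{\Phi(H_tp_{[N]})}\ge\sum_A\frac{w_A}{\Phi(H_{t_A}p_A)} .
\]
\end{lemma}

\begin{proof}
Approximating the $t_A$ from below, we may assume $t_A=k_At/M$ with integers $k_A\le M$. Add $M$ new summands equal to $H_{t/M}x^d$, indexed by $\mathbb Z/M\mathbb Z$. Replace each $A$ by the $M$ sets $A\cup\{l+1,\dots,l+k_A\}$, for $l\in\mathbb Z/M\mathbb Z$, each with weight $w_A/M$. The old indices keep their total weight, and each new index has total weight $\sum_Aw_Ak_A/M\le1$. Apply Theorem~\ref{thm:stam} to this packing.
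\end{proof}

\begin{thm}[Entropy power inequality for subset sums]\label{thm:epi}
For every packing,
\[
\NN(p_{[N]})\ge\sum_Aw_A\,\NN(p_A).
\]
Suppose that all $p_i$ are regular and that $w_A>0$ for some $A\ne[N]$. Then equality implies that $p_A$ is a Laguerre polynomial for every $A$ with $w_A>0$.
\end{thm}

\begin{proof}
Put $n_A=\NN(p_A)$ and $T=\sum_Aw_An_A$. Discard the sets with $w_An_A=0$. If none is left, there is nothing to prove.

Suppose first that $n_A\le T$ for all remaining $A$. Let $\theta_A=w_An_A/T$, so that $\sum_A\theta_A=1$. For $t>0$ define
\[
\delta(t):=\chi(H_{tT}\,p_{[N]})-\sum_A\theta_A\,\chi(H_{tn_A}\,p_A).
\]
Write $\Phi$ and $\Phi_A$ for the Fisher informations of the polynomials that appear here. By Lemma~\ref{lem:pieces} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cs}
T\Phi\le\frac{T}{\sum_Aw_A/\Phi_A}\le\sum_A\theta_An_A\Phi_A .
\end{equation}
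By Lemma~\ref{lem:heat}, this says that $\delta'(t)\le0$. Therefore
\[
\chi(p_{[N]})-\tfrac12\sum_A\theta_A\log n_A=\lim_{t\to0}\delta(t)\ge\lim_{t\to\infty}\delta(t)=\tfrac12\log T-\tfrac12\sum_A\theta_A\log n_A ,
\]
which is $\NN(p_{[N]})\ge T$.

The case just treated includes the packing with a single set $A$ of weight $1$. So $\NN(p_{[N]})\ge n_A$ always holds. If some $n_A>T$, this proves the theorem with strict inequality.

Finally, assume the additional hypotheses and equality. We are then in the first case, and $\delta$ is constant. So \eqref{eq:cs} consists of equalities for all $t>0$. Letting $t\to0$ gives equality in Theorem~\ref{thm:stam}, whose conclusion applies.
\end{proof}

\begin{cor}[Monotone central limit theorem]\label{cor:clt}
For every $p\in\PP$ and $N\ge1$,
\[
\chi(S_{N+1}(p))\ge\chi(S_N(p))\qquad\text{and}\qquad\Phi(S_{N+1}(p))\le\Phi(S_N(p)).
\]
If $p$ is regular and is not a Laguerre polynomial, both inequalities are strict.
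\end{cor}

\begin{proof}
Take $N+1$ summands equal to $p$, and give weight $1/N$ to each subset of size $N$. Theorems~\ref{thm:stam} and~\ref{thm:epi} give the two inequalities, because $1/\Phi$ and $\NN$ are homogeneous of degree $2$ in the singular values. If $p$ is regular and equality holds, the $N$-fold convolution of $p$ is a Laguerre polynomial. This means that $\hat p(z)^N\equiv e^{-cz}$ modulo $z^{d+1}$ for some $c>0$. Then $\hat p(z)\equiv e^{-cz/N}$, and $p$ is a Laguerre polynomial.
\end{proof}

\begin{rmk}
By the central limit theorem of \cite{G}, $S_N(p)$ tends to $H_tx^d$ with $t=|a|^2$. So for $p\ne x^d$, the entropies increase to that of this Laguerre polynomial.
\end{rmk}

\section{From polynomials to rectangular free probability}\label{sec:free}

Fix $0<\lambda<1$, and let $d\to\infty$ with $m=\lceil d/\lambda\rceil$. We write $p^{(d)}\to\mu$ if $\mu$ is compactly supported and the measures $\frac1{2d}\sum_i(\delta_{a_i}+\delta_{-a_i})$ attached to $p^{(d)}\in\PP$ converge to $\mu$ in moments. We use the following theorem of Cuenca, which extends the convergence result of \cite{G}.

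\begin{thm}[\cite{C}]\label{thm:cuenca}
If $p^{(d)}\to\mu$ and $q^{(d)}\to\nu$, then $p^{(d)}\boxplus q^{(d)}\to\mu\boxplus_\lambda\nu$.
\end{thm}

By the classical asymptotics of Laguerre zeros, $H_{td}x^d\to\gamma_t$, where $\gamma_t$ is the symmetrized Marchenko--Pastur law of singular values with second moment $t$. Entropy is only upper semicontinuous in general, but a bound on Fisher information makes it converge.

\begin{lemma}\label{lem:limit}
If $p^{(d)}\to\mu$ and $d\,\Phi(p^{(d)})$ is bounded, then $\chi(p^{(d)})\to\chi_\lambda(\mu)$.
\end{lemma}

\begin{proof}
Below, $C$ denotes constants independent of $d$. When $|\nabla\chi|^2$ is expanded, the cross terms cancel, because with $x_i=a_i^2$,
\[
\sum_{i\ne j}\frac1{x_i-x_j}=0\qquad\text{and}\qquad
\sum_{i,j,l\ \mathrm{distinct}}\frac{x_i}{(x_i-x_j)(x_i-x_l)}=0 .
\]
What remains is
\[
(dm)^2\Phi=2\sum_{i<j}\Big(\frac1{(a_i-a_j)^2}+\frac1{(a_i+a_j)^2}\Big)+(\alpha+1)^2\sum_i\frac1{a_i^2}\le Cd^3 .
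\]
Since $\alpha+1$ is of order $d$, we get $\frac1d\sum_ia_i^{-2}\le C$.

If $a_i-a_{i+k}\le\varepsilon$, the $k$ gaps between these two points contribute at least $k^3/\varepsilon^2$ to the first sum. So $k\le Cd\,\varepsilon^{2/3}$. Hence the proportion of pairs $i<j$ with $a_i-a_j\le\varepsilon$ is at most $C\varepsilon^{2/3}$. The same holds for $a_i+a_j$, which is larger.

Together with the bounded second moments, these estimates show that $\log a_i$ and $\log(a_i^2-a_j^2)$ are uniformly integrable for the uniform measures on indices and on pairs. They also show that $\mu$ has no atoms. Weak convergence then gives
\[
\chi(p^{(d)})\to\frac\lambda2\iint\log|s^2-t^2|\,d\mu(s)\,d\mu(t)+(1-\lambda)\int\log|s|\,d\mu(s).
\]
By the symmetry of $\mu$, the right side equals $\chi_\lambda(\mu)$.
\end{proof}

\begin{lemma}\label{lem:reg}
For every symmetric compactly supported $\mu$, we have $\chi_\lambda(\mu\boxplus_\lambda\gamma_t)\to\chi_\lambda(\mu)$ as $t\to0$.
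\end{lemma}

\begin{proof}
In the matrix model of \cite{BG}, convolution with $\gamma_t$ adds a matrix of norm $O(\sqrt t)$. So $\mu\boxplus_\lambda\gamma_t\to\mu$ weakly, with uniformly bounded supports. Upper semicontinuity gives $\limsup\chi_\lambda(\mu\boxplus_\lambda\gamma_t)\le\chi_\lambda(\mu)$.

For the reverse inequality we may assume $\chi_\lambda(\mu)>-\infty$. Let $s_1,s_2,\dots$ be independent with law $\mu$, and put $p^{(d)}=\prod_{i\le d}(x-s_i^2)$. By the strong law of large numbers for $U$-statistics, almost surely $p^{(d)}\to\mu$ and $\chi(p^{(d)})\to\chi_\lambda(\mu)$. By Lemma~\ref{lem:heat},
\[
\chi(H_{td}\,p^{(d)})\ge\chi(p^{(d)})\qquad\text{and}\qquad d\,\Phi(H_{td}\,p^{(d)})\le1/t .
\]
Theorem~\ref{thm:cuenca} and Lemma~\ref{lem:limit} then give $\chi_\lambda(\mu\boxplus_\lambda\gamma_t)\ge\chi_\lambda(\mu)$ for every $t>0$.
\end{proof}

\begin{thm}[Rectangular free entropy power inequality]\label{thm:free}
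Let $\mu_1,\dots,\mu_N$ be symmetric, compactly supported probability measures. For every packing,
\[
e^{2\chi_\lambda(\mu_{[N]})}\ge\sum_Aw_A\,e^{2\chi_\lambda(\mu_A)} .
\]
In particular, for such a measure $\mu$, the entropy of $\mu^{\boxplus_\lambda N}$ dilated by $1/\sqrt N$ is nondecreasing in $N$.
\end{thm}

\begin{proof}
Choose $p_i^{(d)}\to\mu_i$, fix $t>0$, and put $q_i^{(d)}=H_{td}\,p_i^{(d)}$. For nonempty $A$ we have $q_A^{(d)}=H_{|A|td}\,p_A^{(d)}$. So $q_A^{(d)}\to\mu_A\boxplus_\lambda\gamma_{|A|t}$ by Theorem~\ref{thm:cuenca}, and $d\,\Phi(q_A^{(d)})\le1/t$ by Lemma~\ref{lem:heat}. Apply Theorem~\ref{thm:epi} to the $q_i^{(d)}$ and let $d\to\infty$. Lemma~\ref{lem:limit} gives
\[
e^{2\chi_\lambda(\mu_{[N]}\boxplus_\lambda\gamma_{Nt})}\ge\sum_Aw_A\,e^{2\chi_\lambda(\mu_A\boxplus_\lambda\gamma_{|A|t})} .
\]
Now let $t\to0$ and use Lemma~\ref{lem:reg}. The last assertion follows with the packing of Corollary~\ref{cor:clt}, since dilation by $s$ adds $\log s$ to $\chi_\lambda$.
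\end{proof}

\end{document}
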